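\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title{Topological configurations and unions of six pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aceto and Golla showed that an $(n_k)$-configuration realised by locally-flat 2-spheres in $\CP$ has $n\ge k^2-5$. We improve the leading term of this bound: we prove that $n\ge(33k^2-30k+23)/32$ for every $k\ge3$, and that $n>1.034\,k^2$ for large $k$. We also show that $n\ge k^2-1$, and that no $(15_4)$-configuration is topologically realisable. These last two statements were known for smooth realisations, through Donaldson's theorem. The gain in the leading term comes from double covers branched over six pencils of the configuration.
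\end{abstract}

\maketitle

\section{Introduction}

A collection of points and lines in the complex projective plane has far fewer incidences than counting alone would allow. This paper is about how much of this phenomenon is due to the topology of $\CP$.

A \emph{topological line arrangement} is a finite collection of locally-flat, oriented 2-spheres in $\CP$, which we call \emph{lines}, each homologous to a complex line and any two meeting in exactly one point. Intersections are understood to be standard, so that they can be blown up: around each of them there is an oriented chart to $\C^2$ in which the spheres are complex lines (compare~\cite{RS,AG,GP}). The \emph{degree} of the arrangement is the number of its lines, and the \emph{multiplicity} of a point is the number of lines through it.

An \emph{$(n_k)$-configuration} is a combinatorial arrangement of $n$ lines with $n$ marked points, in which every marked point is on $k$ lines and every line has $k$ marked points; see~\cite{Grunbaum}. It is \emph{topologically realised} if it is the incidence structure of a topological line arrangement, and \emph{smoothly realised} if the spheres are also smooth. Counting gives $n\ge k^2-k+1$, with equality for finite projective planes.

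Ruberman and Starkston~\cite[Theorems~1.1 and~1.2]{RS} proved that neither the projective planes over finite fields nor the $(14_4)$-configuration can be topologically realised. Aceto and Golla~\cite{AG} then obtained a general bound: a topological line arrangement of degree $n$ with at least $n$ points of multiplicity $k$ satisfies
\[
n\ge k^2-5.
\]
For smoothly realised configurations with $k\ge4$, Aceto, McCoy, and Park~\cite{AMP} proved that $n\ge k^2$. Both bounds have the same leading term as the counting bound. Our main result raises that term, in the topological category.

\begin{thm}\label{t:main}
Let $k\ge3$. If a topological line arrangement of degree $n\ge1$ has at least $n$ points of multiplicity at least $k$, then
\[
n\ge\frac{33k^2-30k+23}{32}.
\]
In particular, this holds for every topologically realised $(n_k)$-configuration.
\end{thm}

The theorem gives $n\ge k^2$ for $k\ge29$, and for $k\ge30$ it is stronger than the smooth bound of~\cite{AMP}.

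Like the proof in~\cite{AG}, ours rests on the signature of a branched double cover. The difference is in the branch locus. There it consists of almost all the lines, whereas we keep only $6(k-1)$ of them, passing through six collinear marked points. If $n$ is close to $k^2$, most of the other marked points lie on one line from each of the six pencils, and the signature does not allow so many sextuple points. Two earlier ideas are related to this one. Ruberman and Starkston~\cite{RS} use covers branched over two pencils of a finite projective plane. Also, our six pencils are close to forming a $6$-net, and non-trivial $6$-nets of complex lines do not exist~\cite{Yuzvinsky}.

For small $k$ it is more efficient to branch over almost all the lines, and we obtain the following.

\begin{thm}\label{t:small}
Under the hypotheses of Theorem~\ref{t:main}, we have $n\ge k^2-1$. If $k=4$, then $n\ge16$; in particular, no $(15_4)$-configuration is topologically realisable.
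\end{thm}

This is sharp for $k=3$, because the M\"obius--Kantor $(8_3)$-configuration is realised by complex lines. The proof follows the division into four parity cases, and the choice of lines to remove, of~\cite{AG}. We gain by keeping the points of odd multiplicity rather than perturbing them, and by estimating the first Betti number of the cover rather than tubing the branch locus.

Finally, choosing the six pencils at random gives a better constant asymptotically, and a statement about arbitrary sets of points. Let $x_0=0.9668\ldots$ be the unique solution in $(0,1)$ of
\[
18x^5-12x^4-30x^3+40x^2=15.
\]

\begin{thm}\label{t:incidences}
The number of incidences between $n$ points of $\CP$ and a topological line arrangement of degree $n$ is at most $(\sqrt{x_0}+o(1))\,n^{3/2}$ as $n\to\infty$. Consequently, under the hypotheses of Theorem~\ref{t:main}, for all sufficiently large $k$ we have
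\[
n>1.034\,k^2.
\]
\end{thm}

For comparison, a finite projective plane with $n$ points has $(1+o(1))\,n^{3/2}$ incidences.

These results fall short of what is known for complex lines. For those, Langer's inequality gives $n\ge\frac32k^2-3k+3$ when $k\ge5$ (see~\cite{AMP}), and the complex Szemer\'edi--Trotter theorem~\cite{Toth,Zahl} gives $n\ge ck^3$ for some $c>0$. We have not been able to decide whether $n/k^2$ must tend to infinity for topological realisations. We also leave open the value $n=k^2-1$ for $5\le k\le28$, which is excluded smoothly by~\cite{AMP}.

\subsection*{Organisation}
Section~\ref{s:arrangements} contains notation and a perturbation lemma. In Section~\ref{s:covers} we prove an inequality for all arrangements of even degree. We apply it to large subarrangements in Section~\ref{s:small}, proving Theorem~\ref{t:small}, and to unions of pencils in Section~\ref{s:pencils}, proving Theorems~\ref{t:main} and~\ref{t:incidences}.

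\section{Line arrangements}\label{s:arrangements}

From now on, all arrangements are topological line arrangements. Let $\cL$ be one, of degree $d$. We write $m_p$ for the multiplicity of a point $p$, and call $p$ \emph{singular} if $m_p\ge2$. A singular point is \emph{even} or \emph{odd} according to the parity of $m_p$. For $m\ge2$, let $t_m$ be the number of points of multiplicity $m$. Counting ordered pairs of lines gives
\begin{equation}\label{e:pairs}
\sum_m m(m-1)t_m=d^2-d.
\end{equation}

The following standard reduction is also used in~\cite{AG,AMP}.

\begin{lemma}\label{l:perturb}
Under the hypotheses of Theorem~\ref{t:main}, there is an arrangement $\cL$ of degree $n$ with a set $\cP$ of $n$ points of multiplicity exactly $k$, whose other singular points are all double. The numbers $r_L=|\cP\cap L|$, for $L\in\cL$, satisfy
\begin{equation}\label{e:rL}
\sum_L r_L=nk,\qquad r_L\le\frac{n-1}{k-1}.
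\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be a line through a point $p$ of multiplicity at least $3$. Take a chart at $p$ in which $L=\{w=0\}$ and the other lines through $p$ are $\{z=c_jw\}$. Replace $L$ by the graph $w=\varepsilon\rho(|z|)$, where $\rho$ is a cut-off function with small support, equal to $1$ near $0$. For small $\varepsilon>0$, this lowers $m_p$ by one and creates the standard double points $(c_j\varepsilon,\varepsilon)$. Repeating this operation, we obtain $\cL$.

The equality in~\eqref{e:rL} counts incidences. The inequality holds because $L$ meets $r_L(k-1)$ distinct lines at points of $\cP$.
\end{proof}

We will count points with the weight $s(m_p)$, where $s(0)=0$ and, for $m\ge1$,
\[
s(m)=\begin{cases}m^2-4&\text{if $m$ is even,}\\ (m-1)^2&\text{if $m$ is odd.}\end{cases}
\]
Its first values are:
\begin{equation}\label{e:table}
\begin{array}{c|ccccccc}
m&0&1&2&3&4&5&6\\ \hline
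s(m)&0&0&0&4&12&16&32
\end{array}
\end{equation}

The next definition adapts the mod $2$ relations of~\cite{RS} to arrangements with odd points.

\begin{defn}\label{d:relation}
A \emph{relation} of $\cL$ is a function $\eta\colon\cL\to\F_2$ such that:
\begin{itemize}
\item[(i)] $\sum_{L}\eta(L)=0$;
\item[(ii)] $\sum_{L\ni p}\eta(L)=0$ for each even point $p$;
\item[(iii)] $\eta$ is constant on the lines through each odd point.
\end{itemize}
We denote by $\kappa(\cL)$ the dimension of the vector space of relations.
\end{defn}

Join two lines by an edge when they meet at a double point or at an odd point, and call the components of the resulting graph the \emph{clusters} of $\cL$. A relation is constant on each cluster, so $\kappa(\cL)$ is at most the number of clusters.

\section{Arrangements of even degree}\label{s:covers}

The goal of this section is the following inequality.

\begin{thm}\label{t:cover}
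Every arrangement $\cL$ of even degree $d\ge2$ satisfies
\[
\sum_p s(m_p)\le d^2-4d+4\kappa(\cL).
\]
\end{thm}

The method of proof is not new: see~\cite{Gilmer,RS}. When there are no odd points, replacing $\kappa(\cL)$ by $d$ recovers the case $q=2$ of~\cite[Theorem~3.1]{AG}. Golla and Pokora~\cite{GP} prove inequalities of the same kind for curves with simple singularities and ordinary multiple points. We give the details because we need both the weight of the odd points and the term $\kappa(\cL)$.

\begin{ex}
Equality holds for a pencil of even degree, which has $\kappa=d-1$. It also holds for the six complex lines joining four general points, which have four triple points and $\kappa=1$.
\end{ex}

We first record a cruder version, with no parity assumption.

\begin{cor}\label{c:crude}
Every arrangement of degree $d$ satisfies $\sum_p s(m_p)\le d^2+2d$.
\end{cor}

\begin{proof}
If $d$ is even the sum is at most $d^2$, since $\kappa\le d$. If $d$ is odd, remove a line $L$. As $s(m)-s(m-1)\le4(m-1)$ for all $m\ge1$, the sum drops by at most $4\sum_{p\in L}(m_p-1)=4(d-1)$. So it was at most $(d-1)^2+4(d-1)<d^2+2d$.
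\end{proof}

To prove Theorem~\ref{t:cover}, set
\[
f_0=\sum_m t_m,\quad f_1=\sum_m mt_m,\quad g_0=\sum_{m\text{ odd}}t_m,\quad g_1=\sum_{m\text{ odd}}mt_m.
\]
Blow up $\CP$ at all singular points of $\cL$. Then, for each odd point $p$, blow up the $m_p$ points where the exceptional sphere over $p$ meets the proper transforms of the lines. Call the result $Y$; it is a blow-up of $\CP$ at $N=f_0+g_1$ points. The proper transforms $F_L$ of the lines, together with the proper transforms $F_p$ of the exceptional spheres over the odd points, are $d+g_0$ pairwise disjoint locally-flat spheres in $Y$. Let $F$ be their union.

\begin{lemma}\label{l:cover}
If $d\ge2$ is even, there is a double cover $X\to Y$ branched over $F$, and it satisfies
\begin{align*}
b_1(X)&\le\kappa(\cL)-1,\\
\chi(X)&=2N+6-2d-2g_0,\\
\sigma(X)&=2-2N+\tfrac12(f_1+g_0+2g_1-d).
\end{align*}
\end{lemma}

\begin{proof}
Let $h$, $e_p$, $e_{p,L}$ be the standard orthogonal basis of $H_2(Y)$, where $e_p$ comes from the first round of blow-ups and $e_{p,L}$ from the second. Then
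\[
[F_L]=h-\sum_{p\in L\text{ singular}}e_p-\sum_{p\in L\text{ odd}}e_{p,L},\qquad [F_p]=e_p-\sum_{L\ni p}e_{p,L}.
\]
Summing the squares, $F\cdot F=(d-f_1-g_1)-(g_0+g_1)$.

Consider a combination $\sum\eta(L)[F_L]+\sum\xi(p)[F_p]$ in $H_2(Y;\F_2)$. The coefficient of $h$ vanishes if and only if $\eta$ satisfies condition (i) of Definition~\ref{d:relation}. The coefficients of the $e_p$ with $p$ even vanish if and only if it satisfies (ii). The coefficients of the $e_{p,L}$ vanish if and only if $\xi(p)=\eta(L)$ whenever $p\in L$ is odd; this gives (iii) and determines $\xi$. In that case the coefficient of $e_p$ for $p$ odd is $(m_p+1)\xi(p)=0$. So the kernel of $H_2(F;\F_2)\to H_2(Y;\F_2)$ is isomorphic to the space of relations.

Let $U=Y\setminus F$. By duality, and since $H_3(Y;\F_2)=0$,
\[
H^1(U;\F_2)\cong H_3(Y,F;\F_2)\cong\ker\big(H_2(F;\F_2)\to H_2(Y;\F_2)\big),
\]
where the coefficient of a component of $F$ is the value of the cohomology class on its meridian. Since $d$ is even, the constant function $1$ is a relation. It defines a connected double cover $\widetilde U\to U$ which is non-trivial on every meridian. Locally-flat surfaces have normal bundles~\cite[Section~9.3]{FQ}, so this cover extends to a branched cover $X\to Y$.

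The part of $H_1(X;\Q)$ fixed by the deck transformation is $H_1(Y;\Q)=0$. As $H_1(\widetilde U;\Q)\to H_1(X;\Q)$ is onto, $b_1(X)$ is at most the dimension of the anti-invariant part of $H_1(\widetilde U;\Q)$. This is the rank of $H_1(U;\Z^-)$, where $\Z^-$ denotes the integers twisted by the cover. We have $H_0(U;\Z^-)=\Z/2\Z$, so the universal coefficient theorem gives
\[
\kappa(\cL)=\dim H_1(U;\F_2)=\dim\big(H_1(U;\Z^-)\otimes\F_2\big)+1\ge b_1(X)+1.
\]

The other two formulae are $\chi(X)=2\chi(Y)-\chi(F)$ and $\sigma(X)=2\sigma(Y)-\frac12F\cdot F$. The latter is the $G$-signature theorem~\cite{AS}, which remains valid for a locally-flat branch locus (see~\cite[Section~14B]{Wall} and~\cite{RS}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cover}]
Pulling back from $Y$ to $X$ multiplies the cup product form by $2$, so $b_2^-(X)\ge b_2^-(Y)=N$. Writing $\kappa=\kappa(\cL)$, Lemma~\ref{l:cover} gives
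\begin{align*}
4N\le4b_2^-(X)&=2\chi(X)-4+4b_1(X)-2\sigma(X)\\
&\le8N+4\kappa-3d-f_1-5g_0-2g_1.
\end{align*}
Substituting $N=f_0+g_1$, we get $f_1-4f_0+5g_0-2g_1\le4\kappa-3d$, that is,
\[
\sum_{m\text{ even}}(m-4)t_m-\sum_{m\text{ odd}}(m-1)t_m\le4\kappa-3d.
\]
Adding~\eqref{e:pairs} proves the theorem.
\end{proof}

\section{Configurations with fewer than $k^2$ lines}\label{s:small}

\begin{proof}[Proof of Theorem~\ref{t:small}]
Take $\cL$ and $\cP$ as in Lemma~\ref{l:perturb}, and suppose that $e:=k^2-n\ge1$. We must show that $e=1$ and $k\ne4$.

By~\eqref{e:rL}, every $r_L$ is less than $k+1$ and their average is $k$. So they all equal $k$, and we have an $(n_k)$-configuration. Each line contains exactly
\[
\Delta:=n-1-k(k-1)=k-1-e\ge0
\]
double points. Likewise, for each point of $\cP$ there are exactly $\Delta$ others that share no line with it.

In each of four cases we choose a subarrangement $\cL'$ of even degree $d$, with multiplicities $m'_p$, and we put
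\[
\Phi=\sum_p s(m'_p)-d^2+4d,\qquad\kappa=\kappa(\cL').
\]
Theorem~\ref{t:cover} says that $\Phi\le4\kappa$.

\begin{itemize}
\item Suppose that $n$ and $k$ are even, and take $\cL'=\cL$. Then
\[
\Phi=n(k^2-4)-n^2+4n=en.
\]
Every cluster has at least $\Delta+1=k-e$ lines, so $\kappa\le n/(k-e)$ and $e(k-e)\le4$. Both factors are positive and even, hence $e=2$ and $k=4$. But there is no topologically realised $(14_4)$-configuration~\cite[Theorem~1.2]{RS}.

\item Suppose that $n$ is odd and $k$ is even, and remove one line. This leaves $k$ points of odd multiplicity $k-1$ and $n-k$ points of multiplicity $k$, so
\begin{align*}
\Phi&=(n-k)(k^2-4)+k(k-2)^2-(n-1)(n-5)\\
&=(e-2)n+8k-4e-5.
\end{align*}
All but $\Delta$ lines of $\cL'$ pass through an odd point, so $\kappa\le k+\Delta=2k-1-e$. It follows that $(e-2)n\le1$. Since $e$ is odd, $e=1$.

If $k=4$, then $n=15$ and $\Phi=8$, so $\kappa\ge2$ and there is a non-constant relation. Its level sets split the $14$ lines of $\cL'$ into two non-empty parts. Lines from different parts can only meet at a quadruple point with two lines from each part. A line has at most four quadruple points, so each part has at most $8$ lines, and hence at least $6$. Only two lines avoid the triple points, so each part contains a line through a triple point. Such a line has just three quadruple points. Therefore each part has at most $6$ lines, a contradiction.

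\item Suppose that $n$ is even and $k$ is odd, so that $e$ is odd, and assume that $e\ge3$. Fix $p_0\in\cP$ and remove all the lines through $p_0$ except one, $L_0$. Among the other points of $\cP$, exactly $(k-1)^2$ now have multiplicity $k-1$, and the rest have multiplicity $k$. Using $3\le e\le k-1$, we find
\begin{align*}
\Phi&=(n-5)(k-1)^2-(n-k+1)(n-k-3)\\
&=(e-3)n+8k-6e-2\ge2k+4.
\end{align*}
However, every singular point on $L_0$ is double or odd, so $\cL'$ is a single cluster and $\kappa\le1$. This contradiction shows that $e=1$.

\item Suppose that $n$ and $k$ are odd, so that $e$ is even. If $(k,e)$ is $(3,2)$ or $(5,4)$, the configuration is a projective plane of order $2$ or $4$. These are the planes over $\F_2$ and $\F_4$, which are excluded by~\cite[Theorem~1.1]{RS}. So either $k\ge7$ or $(k,e)=(5,2)$.

Remove all the lines through a point $p_0\in\cP$, so that $d=n-k=(k-1)^2+\Delta$. This leaves $k(k-1)$ points of multiplicity $k-1$ and $\Delta$ points of multiplicity $k$. Therefore
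\begin{align*}
\Phi&=(n-1)(k-1)^2-4k(k-1)-(n-k)(n-k-4)\\
&=e(n-5)-(k-1)^2\ge(e-1)d.
\end{align*}
A line $L\in\cL'$ meets the removed lines at $k$ distinct points. Say that $z$ of these are double points of $\cL$, and $k-z$ are in $\cP$. Then, in $\cL'$, the line $L$ has $z$ points of multiplicity $k$ and $\Delta-z$ double points. Its cluster thus has at least $1+z(k-1)+\Delta-z\ge k-e$ lines. Hence $\kappa\le d/(k-e)$, and $(e-1)(k-e)\le4$. The two factors are positive integers with sum $k-1$, so their product is at least $k-2$. This rules out $k\ge7$.

If $(k,e)=(5,2)$, then $d=18$ and $\Phi=20$, so there are at least five clusters, each with at least three lines. Consider the two points of multiplicity $5$. If they share a line, some cluster has at least nine lines, and there are at most three others. If they do not, the ten lines through them lie in at most two clusters, and there are at most two others. Either way we have a contradiction.
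\end{itemize}
The four cases together prove the theorem.
\end{proof}

\section{Configurations and unions of pencils}\label{s:pencils}

We begin by applying Theorem~\ref{t:cover} to six pencils of equal size.

\begin{lemma}\label{l:six}
Let $\cL=\cL_1\sqcup\dots\sqcup\cL_6$ be an arrangement, where each $\cL_i$ has $q\ge3$ lines and is the set of all lines of $\cL$ through a point $p_i$. Then
\[
\sum_{p\ne p_1,\dots,p_6}s(m_p)\le30q^2-8q+12.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{t:cover}, the sum is at most
\[
36q^2-24q+4\kappa(\cL)-6s(q).
\]
If $q$ is odd, each $\cL_i$ lies in one cluster, so $\kappa(\cL)\le6$. The sum is then at most $30q^2-12q+18$, which is smaller than the stated bound.

If $q$ is even, it suffices to show that $\kappa(\cL)\le4q-3$. Restrict relations to $\cL_1\sqcup\dots\sqcup\cL_4$. By condition (ii) at $p_1,\dots,p_4$, the image has dimension at most $4(q-1)$. Let $\eta$ be in the kernel, and let $L\in\cL_5$ and $L'\in\cL_6$. Any further line through $L\cap L'$ belongs to one of the first four pencils, so condition (ii) or (iii) at this point gives $\eta(L)=\eta(L')$. Hence $\eta$ is constant on $\cL_5\sqcup\cL_6$, and the kernel has dimension at most $1$.
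\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $3\le k\le28$ we have $k^2-30k+55\le0$, so the claimed bound is at most $k^2-1$ and Theorem~\ref{t:small} applies. Suppose then that $k\ge29$ and, for a contradiction, that $32n<33k^2-30k+23$. Take $\cL$ and $\cP$ as in Lemma~\ref{l:perturb}, and put $q=k-1$. Our assumption gives $32(n-1)<(33k+3)q$, so by~\eqref{e:rL} every line satisfies
\begin{equation}\label{e:rmax}
r_L-1\le q+\frac{k+3}{32}.
\end{equation}

We first choose the line that will carry the six centres. (For an $(n_k)$-configuration, any line and any six of its marked points would do.) For $p\in\cP\cap L$, let
\[
u(p,L)=\sum_{L'\ni p,\ L'\ne L}(r_{L'}-1)
\]
be the number of points of $\cP\setminus L$ that share a line with $p$. Set
\[
U_L=\sum_{p\in\cP\cap L}u(p,L),\qquad W_L=96(U_L-q^2r_L)+64r_L(r_L-k).
\]
Double counting gives $\sum_LU_L=q\sum_Lr_L(r_L-1)$. Since the $r_L$ have average $k$, it follows that
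\[
\sum_LW_L=(96q+64)\sum_Lr_L(r_L-k)=(96q+64)\sum_L(r_L-k)^2.
\]
We can therefore fix a line $L$ with $W_L\ge96q(r_L-k)^2$. Write $r=r_L$.

We claim that $r\ge6$. Otherwise, \eqref{e:rmax} gives $U_L-q^2r\le5q(k+3)/32$, and $r(r-k)\le0$. Then $(k-5)^2\le5(k+3)/32$, which is false for $k\ge29$.

Let $p_1,\dots,p_6$ be six points of $\cP\cap L$ with the largest values of $u(p,L)$. Let $\cL'$ consist of the $6q$ lines other than $L$ through these points, and write $m'_p$ for its multiplicities. A point outside $L$ lies on at most one line through each $p_i$, so it has $m'_p\le6$. Moreover,
\[
\sum_{p\in\cP\setminus L}m'_p=\sum_{i=1}^6u(p_i,L)\ge\frac{6U_L}{r}.
\]
By~\eqref{e:table}, $s(m)\ge16m-64$ for $0\le m\le6$. Combining this with Lemma~\ref{l:six}, and then using $W_L\ge0$, we obtain
\begin{align*}
30q^2-8q+12&\ge\sum_{p\in\cP\setminus L}(16m'_p-64)\\
&\ge\frac{96U_L}{r}-64(n-r)\ge96q^2+64k-64n.
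\end{align*}
Thus $32n\ge33q^2+4q-6+32k=33k^2-30k+23$, contrary to our assumption.
\end{proof}

The estimate $s(m)\ge16m-64$ is wasteful for $m\le4$. When the centres are independent random points, the multiplicities are almost binomially distributed, and we can use all the values of $s$. For $x\in[0,1]$, let $G(x)$ be the expectation of $s(M)$, where $M$ is binomial with parameters $6$ and $x$.

\begin{lemma}\label{l:convex}
The function $G$ is strictly convex on $[0,1]$. The number $x_0$ of the introduction is well defined, $x_0<0.967$, and $G(x)>30x$ for $x_0<x\le1$.
\end{lemma}

\begin{proof}
Put $y=1-x$. From~\eqref{e:table},
\begin{align*}
G(x)&=80x^3y^3+180x^4y^2+96x^5y+32x^6\\
&=2x(18x^5-12x^4-30x^3+40x^2).
\end{align*}
For $0<x\le1$ we have
\[
\frac{G''(x)}{120x}=4-6x-4x^2+9x^3=4y^3+x\big(2y^2+(2y-x)^2+2x^2\big)>0.
\]
Since $G(0)=0$, the quotient $G(x)/x$ is strictly increasing, from $0$ to $32$. It takes the value $30$ exactly once, and this is the equation defining $x_0$. Its value at $0.967$ is $30.007\ldots$, so $x_0<0.967$.
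\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:incidences}]
Let $\cP$ be the set of $n$ points, and again write $r_L=|\cP\cap L|$. All error terms below depend only on $n$.

Any $j$ lines cover at least $\sum r_L-\binom j2$ points of $\cP$, where the sum is over those lines. Taking $j=\lceil2n^{1/4}\rceil$ shows that, for large $n$, fewer than $j$ lines have $r_L>n^{3/4}$. By the same estimate, these lines carry $O(n)$ incidences in total, and we discard them.

Let $\cL$ be the remaining arrangement and $I=\sum_{L\in\cL}r_L$. We have to show that $u:=I^2/n^3\le x_0+o(1)$. For $p\in\cP$, let
\[
x_p=\frac1n\sum_{L\ni p}(r_L-1)\in[0,1]
\]
be the proportion of points of $\cP$ that differ from $p$ and share a line with it. By the Cauchy--Schwarz inequality, the average $\bar x$ of the $x_p$ satisfies
\[
1\ge\bar x=\frac1{n^2}\sum_Lr_L(r_L-1)\ge\frac{I^2}{n^3}-\frac I{n^2}.
\]
Hence $I=O(n^{3/2})$ and $u\le\bar x+o(1)$.

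Choose $p_1,\dots,p_6\in\cP$ independently and uniformly at random. Let $\cL_i$ be the set of lines that contain $p_i$ and no $p_j$ with $j\ne i$, and let $q_i=|\cL_i|$. Write $m'_p$ for the multiplicities of $\cL_1\sqcup\dots\sqcup\cL_6$. Then $m'_{p_i}=q_i$, and the points $p_i$ with $q_i>0$ are distinct. Since $s(m)\ge m^2-2m$ for all $m\ge0$, Corollary~\ref{c:crude} gives
\begin{equation}\label{e:random}
\sum_{p\in\cP\setminus\{p_1,\dots,p_6\}}s(m'_p)\le\sum_{i\ne j}q_iq_j+4\sum_iq_i,
\end{equation}
where the first sum on the right has $30$ terms. Each $q_i$ is at most the multiplicity of $p_i$ in $\cL$, and these multiplicities are independent, with mean $I/n$. So the right-hand side of~\eqref{e:random} has expectation at most
\[
30(I/n)^2+24I/n=(30u+o(1))\,n.
\]

For the left-hand side, fix $p\in\cP$. Let $M_p$ be the number of indices $i$ such that $p_i$ differs from $p$ and shares a line with it. This variable is binomial with parameters $6$ and $x_p$. Consider the event that some $p_i$ equals $p$, or that some line through $p$ contains $p_i$ and $p_j$ with $i\ne j$. Its probability is at most $6/n+15n^{-1/4}$, because every line has at most $n^{3/4}$ points of $\cP$. Outside this event, $p$ appears in the sum and $m'_p=M_p$. As $s$ is non-negative and $s(M_p)\le32$, the expected contribution of $p$ is at least $G(x_p)-o(1)$.

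Taking expectations in~\eqref{e:random} and using the convexity of $G$, we conclude that
\[
G(\bar x)\le\frac1n\sum_{p\in\cP}G(x_p)\le30u+o(1)\le30\bar x+o(1).
\]
By Lemma~\ref{l:convex}, $\bar x\le x_0+o(1)$, and so $u\le x_0+o(1)$.

Finally, under the hypotheses of Theorem~\ref{t:main} there are $n$ points with at least $nk$ incidences, and $n\to\infty$ as $k\to\infty$. Therefore $k^2\le(x_0+o(1))\,n$. Since $1/x_0>1/0.967>1.034$, the last assertion follows.
\end{proof}

\end{document}
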